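# The crown of a Damek–Ricci space by Green's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camporesi and Krötz proved that every Laplace eigenfunction on a Damek–Ricci space extends holomorphically to the complex crown, and that the crown is maximal for this property. We give a short direct proof. The crown is defined by a single inequality. Completing a square shows that Green's formula makes sense at each of its points, and a translated Poisson kernel blows up at each boundary point. No theory of symmetric spaces or of analytic partial differential equations is needed.

## 1. Introduction

### Setting

Let $\mathfrak n=\mathfrak v\oplus\mathfrak z$ be a Lie algebra of Heisenberg type. Thus $\mathfrak v,\mathfrak z$ are Euclidean spaces, $\mathfrak z$ is central, $[\mathfrak v,\mathfrak v]\subset\mathfrak z$, and the skew maps defined by $\langle J_ZV,V'\rangle=\langle Z,[V,V']\rangle$ satisfy $J_Z^2=-|Z|^2$. Hence $|J_ZV|=|Z||V|$, and Cauchy–Schwarz and polarization give
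$$|[X,Y]|\le |X||Y|,\qquad [Y,J_ZY]=|Y|^2Z\qquad (X,Y\in\mathfrak v,\ Z\in\mathfrak z).\tag{1}$$
Put $p=\dim\mathfrak v$ and $q=\dim\mathfrak z\ge1$. We allow $p=0$, which gives the real hyperbolic spaces.

Extend the bracket and the inner products complex *bilinearly*. The group $S_{\mathbb C}=\mathfrak v_{\mathbb C}\times\mathfrak z_{\mathbb C}\times\mathbb C^*$ has the product
$$(V,Z,b)(V',Z',b')=\left(V+bV',\ Z+b^2Z'+\tfrac12b[V,V'],\ bb'\right).$$
The *Damek–Ricci space* $S$ is the subgroup where $V,Z$ are real and $b>0$. Let $N\subset S$ be the subgroup $b=1$, and write $\exp(tH)=(0,0,e^{t/2})$. Give $S$ the left-invariant metric for which $\mathfrak v\oplus\mathfrak z\oplus\mathbb RH$ is an orthogonal sum and $|H|=1$. Let $\mathcal L$ be the Laplace–Beltrami operator.

The *crown* is defined in [CK] as
$$\operatorname{Cr}(S)=S\cdot\{\exp(itH)\exp(iV_0+iZ_0):(V_0,Z_0,t)\in\mathcal D\},$$
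where $\mathcal D\subset\mathfrak v\times\mathfrak z\times\mathbb R$ is the component of $0$ in the set
$$\cos t\,\left(1-\tfrac12|V_0|^2-|Z_0|\right)-\tfrac14(1-\cos t)|V_0|^2>0.\tag{2}$$
This component is the part with $|t|<\pi/2$. Indeed, (2) fails for $t=\pm\pi/2$, and each slice with $|t|<\pi/2$ is convex and contains $(0,0)$.

We use the following holomorphic functions of $(V,Z,b)\in S_{\mathbb C}$:
$$a=b^2,\qquad \alpha=a+\tfrac14\langle V,V\rangle,\qquad \Phi=\alpha^2+\langle Z,Z\rangle,\qquad u=\frac{(1+\alpha)^2+\langle Z,Z\rangle}{4a}.$$
The *Poisson kernel* with parameter $\lambda\in\mathbb C$ is $P_\lambda=(a/\Phi)^\lambda$ on $S$. It is $a^\lambda$ composed with the geodesic symmetry at the identity $e$, as in [CK]; see (9) below.

**Theorem.**

**(a)** *Let $\mu\in\mathbb C$. Every $f\in C^\infty(S)$ with $\mathcal Lf=\mu f$ extends holomorphically to $\operatorname{Cr}(S)$.*

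**(b)** *Let $\operatorname{Re}\lambda>0$, and let $\Omega\subset S_{\mathbb C}$ be a connected open set containing $S$. If all the eigenfunctions $x\mapsto P_\lambda(nx)$, $n\in N$, extend holomorphically to $\Omega$, then $\Omega\subset\operatorname{Cr}(S)$.*

Part (a) is [CK, Theorem 4.2]. By (b), the crown is the largest $S$-invariant domain containing $S$ to which $P_\lambda$ extends, which is [CK, Theorem 4.3]. It is also the largest domain containing $S$, invariant or not, to which all eigenfunctions extend. This contains [CK, Corollary 4.4].

### Previous proofs

For Riemannian symmetric spaces, the crown was introduced by Akhiezer and Gindikin [AG]. Krötz and Stanton [KSt] extended joint eigenfunctions to it using the solution of Helgason's conjecture. The analogue of that conjecture for general Damek–Ricci spaces is listed as open in [RT]. Krötz and Schlichtkrull [KS] gave a simpler proof for symmetric spaces, valid for all Laplace eigenfunctions. It uses analytic elliptic regularity and Zerner's theorem on continuation across non-characteristic hypersurfaces.

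For general $S$, the only proof I know is that of Camporesi and Krötz [CK]. It has four steps.

1. For symmetric $S$, identify $\operatorname{Cr}(S)$ with the Akhiezer–Gindikin domain, using [KO] and computations in $\mathrm{SU}(2,1)$.
2. Prove that the complexified Laplacian is elliptic along each $S$-orbit in the crown, by reduction to complex hyperbolic spaces and [KS].
3. Continue eigenfunctions using analytic regularity and [H, Corollary 9.4.9].
4. Deduce maximality from the singularities of spherical functions [KOS], their integral representation, and another reduction to $\mathrm{SU}(2,1)$.

### What is new

The proof below uses none of these four steps. It treats symmetric and non-symmetric $S$ alike and gives the extension by an explicit integral, formula (8). The main new point is Lemma 3: when $z$ stays in a compact subset of the crown, the complexified Green kernel $G(z,y)$ is nonsingular for all real $y$ outside a compact set.

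Complexifying the kernel in Green's formula is the classical method for harmonic functions on Euclidean domains, associated with Aronszajn [Ar] and Lelong [L]. Green's formula also serves as a Cauchy formula for eigenfunctions on the hyperbolic plane in [BLZ]. Testing maximality on Poisson kernels is the idea of [CK].

Besides Green's identity and the elementary theory of linear ordinary differential equations, we use only the following standard facts about the *real* manifold $S$; see [DR], [CDKR], [ADY].

* $S$ is a Hadamard manifold, and $\cosh^2\frac{d(x,y)}2=u(y^{-1}x)$.
* In geodesic polar coordinates about any point, the volume density is $2^{p+q}\sinh^{p+q}\frac r2\,\cosh^q\frac r2$.
* Each $P_\lambda$ is an eigenfunction of $\mathcal L$.

Sections 2–4 contain the whole proof. Section 5 is a supplement. It shows that the last corollary in the arXiv version of [CK], on the geodesic symmetry, fails for every non-symmetric $S$.

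## 2. The crown as an inequality

For $z=(V,Z,b)\in S_{\mathbb C}$ put
$$X=\operatorname{Re}V,\qquad Y=\operatorname{Im}V,\qquad W=\operatorname{Im}Z-\tfrac12[X,Y],$$
$$\delta(z)=\operatorname{Re}a-\tfrac12|Y|^2-|W|.$$
Then $z=(X,\operatorname{Re}Z,1)\cdot(iY,iW,b)$, and a factorization of this form is unique. So two points lie in the same left $N$-orbit exactly when they have the same $(Y,W,b)$. Left multiplication by $(0,0,c)$, $c>0$, changes this triple to $(cY,c^2W,cb)$. Therefore
$$\delta(sz)=a(s)\,\delta(z),\qquad a(sz)=a(s)\,a(z)\qquad(s\in S).\tag{3}$$

**Lemma 1.** $\operatorname{Cr}(S)=\{z:\operatorname{Re}b>0,\ \delta(z)>0\}$. *This set is open and connected.*

*Proof.* Both sets are $S$-invariant and lie in $\{|\arg b|<\pi/4\}$. The point
$$z_0=\exp(itH)\exp(iV_0+iZ_0)=(ie^{it/2}V_0,\ ie^{it}Z_0,\ e^{it/2})$$
has $[X,Y]=0$, so its triple is $(Y,W,b)=(\cos\frac t2\,V_0,\ \cos t\,Z_0,\ e^{it/2})$. Hence every $S$-orbit in $\{|\arg b|<\pi/4\}$ contains such a point with $|t|<\pi/2$. At this point,
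$$\delta(z_0)=\cos t-\tfrac14(1+\cos t)|V_0|^2-\cos t\,|Z_0|,$$
which is the left side of (2). This proves the equality, and hence openness. The crown is connected because it is a continuous image of $S\times\mathcal D$. ∎

**Lemma 2.** *Let $z\in\operatorname{Cr}(S)$ and $c\ge0$. Then $(c+\alpha)^2+\langle Z,Z\rangle$ is a product of two complex numbers, each with real part at least*
$$c+\delta+\tfrac14(|X|-|Y|)^2>0.$$
*In particular it does not lie in $(-\infty,0]$.*

*Proof.* We have $\operatorname{Re}\alpha=\operatorname{Re}a+\frac14|X|^2-\frac14|Y|^2$. By (1), $|\operatorname{Im}Z|\le|W|+\frac12|X||Y|$. Subtracting,
$$\operatorname{Re}\alpha-|\operatorname{Im}Z|\ \ge\ \delta+\tfrac14(|X|-|Y|)^2.\tag{4}$$
Choose $\zeta\in\mathbb C$ with $\zeta^2=\langle Z,Z\rangle$. Then $|\zeta^2|\le|\operatorname{Re}Z|^2+|\operatorname{Im}Z|^2$ and $\operatorname{Re}(\zeta^2)=|\operatorname{Re}Z|^2-|\operatorname{Im}Z|^2$, so
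$$2(\operatorname{Im}\zeta)^2=|\zeta^2|-\operatorname{Re}(\zeta^2)\le2|\operatorname{Im}Z|^2.$$
By (4), the factors $c+\alpha\pm i\zeta$ have the required real parts. ∎

Write $\operatorname{Log}$ for the principal logarithm, and note that $\operatorname{Re}a>0$ on the crown. Taking $c=1$ in Lemma 2 shows that
$$\ell=\operatorname{Log}\left((1+\alpha)^2+\langle Z,Z\rangle\right)-\operatorname{Log}(4a)$$
is a holomorphic logarithm of $u$ on $\operatorname{Cr}(S)$, real on $S$. Taking $c=0$ shows that $\exp\bigl(\lambda(\operatorname{Log}a-\operatorname{Log}\Phi)\bigr)$ extends $P_\lambda$ holomorphically to $\operatorname{Cr}(S)$. This extension satisfies
$$|P_\lambda|\ \ge\ e^{-2\pi|\operatorname{Im}\lambda|}\,|a/\Phi|^{\operatorname{Re}\lambda}.\tag{5}$$

**Lemma 3.** *For every compact $K\subset\operatorname{Cr}(S)$, the set*
$$B_K=\{y\in S:\ |u(y^{-1}z)|\le1\text{ for some }z\in K\}$$
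*is relatively compact in $S$.*

*Proof.* Choose $C>0$ with $|a|\le C\delta$ on $K$. By (3), the same inequality holds on $S\cdot K$. Hence $B_K\subset S\cap KT^{-1}$, where
$$T=\{w\in\operatorname{Cr}(S):\ |a(w)|\le C\delta(w),\ |u(w)|\le1\}.$$
Since $S$ is closed in $S_{\mathbb C}$, it suffices to show that $T$ is relatively compact in $S_{\mathbb C}$.

On $T$, Lemma 2 gives
$$\left(1+\delta+\tfrac14(|X|-|Y|)^2\right)^2\le|4au|\le4C\delta.$$
Thus $1/(4C)\le\delta\le4C$, and $|X|-|Y|$ is bounded. Since $\delta\le|a|\le C\delta$, the coordinate $b$ stays in a compact subset of $\mathbb C^*$. Since $|Y|^2\le2|a|$, both $Y$ and $X$ are bounded, and hence so are $V$ and $\alpha$. By (4), $\operatorname{Im}Z$ is bounded. Finally, $\langle Z,Z\rangle=4au-(1+\alpha)^2$ is bounded, and hence so is $|\operatorname{Re}Z|^2=|\operatorname{Im}Z|^2+\operatorname{Re}\langle Z,Z\rangle$. ∎

## 3. Extension

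We first recall the radial fundamental solution. No condition at infinity is imposed on it, so no eigenvalue is exceptional. Let $dy$ denote Riemannian volume.

**Lemma 4.** *For every $\mu\in\mathbb C$ there is a holomorphic function $h$ on $\{\operatorname{Re}\tau>0\}$ such that*
$$\psi(x)=\int_S h\bigl(\ell(y^{-1}x)\bigr)\,(\mathcal L-\mu)\psi(y)\,dy\qquad(\psi\in C_c^\infty(S),\ x\in S).\tag{6}$$

*Proof.* Let $m=p+q+1=\dim S$ and $r=d(x,\cdot)$. The sphere of radius $r$ has area $\Theta(r)=\mathrm{const}\cdot\sinh^{p+q}\frac r2\cosh^q\frac r2$, and $\mathcal L$ acts on functions of $r$ as $\partial_r^2+(\Theta'/\Theta)\partial_r$. Put $v=\cosh^2\frac r2$. For $G(r)=g(v)$, the equation $\mathcal LG=\mu G$ on $r>0$ becomes
$$v(v-1)g''+\left(\tfrac m2v+\tfrac{q+1}2(v-1)\right)g'=\mu g.\tag{7}$$

The point $v=1$ is a regular singular point with exponents $0$ and $1-m/2$. By the method of Frobenius, there is a solution $g$ on $(1,\infty)$ with $g'(v)\sim(v-1)^{-m/2}$ as $v\downarrow1$. For $m=2$ this is the logarithmic solution. Then $G'(r)\sim(r/2)^{1-m}$. After multiplying $g$ by a constant, we have $\Theta G'\to1$ and $\Theta G\to0$ as $r\downarrow0$. Green's identity gives
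$$\int_{r>\varepsilon}G\,(\mathcal L-\mu)\psi=\int_{r=\varepsilon}\left(G'\psi-G\,\partial_r\psi\right)\longrightarrow\psi(x)\qquad(\varepsilon\downarrow0).$$

The linear equation (7) has no singular point in $\{v\in\mathbb C:|v|>1\}$. Therefore $h(\tau)=g(e^\tau)$ continues holomorphically from $(0,\infty)$ to the simply connected half-plane $\operatorname{Re}\tau>0$. Since $G(d(x,y))=h(\ell(y^{-1}x))$ for $y\ne x$, we obtain (6). ∎

**Proof of Theorem (a).** Let $U$ be a connected open neighbourhood of $e$ with compact closure $K\subset\operatorname{Cr}(S)$. By Lemma 3, we can choose $\chi\in C_c^\infty(S)$ equal to $1$ on a neighbourhood of $\overline{B_K}$. Since $\mathcal Lf=\mu f$, the function $k=(\mathcal L-\mu)(\chi f)$ has compact support disjoint from $B_K$. Thus
$$\operatorname{Re}\ell(y^{-1}z)=\log|u(y^{-1}z)|>0\qquad(y\in\operatorname{supp}k,\ z\in K).$$
Define
$$F_U(z)=\int_{\operatorname{supp}k}h\bigl(\ell(y^{-1}z)\bigr)\,k(y)\,dy\qquad(z\in U).\tag{8}$$
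The integrand is jointly continuous and holomorphic in $z$, and the domain of integration is compact. So $F_U$ is holomorphic.

If $x\in U\cap S$, then $x\in B_K$, because $u(e)=1$. So (6) gives $F_U(x)=\chi(x)f(x)=f(x)$.

Exhaust $\operatorname{Cr}(S)$ by an increasing sequence of such sets $U_j$. Near $e$, the inclusion $S\subset S_{\mathbb C}$ is $\mathbb R^m\subset\mathbb C^m$. By the identity theorem, $F_{U_{j+1}}=F_{U_j}$ on $U_j$. These functions together define the required extension. ∎

## 4. Maximality

**Proof of Theorem (b).** Suppose $\Omega\not\subset\operatorname{Cr}(S)$. Take a path in $\Omega$ from $e$ to a point outside the crown, and let $z$ be its first point outside. By Lemma 1, $\delta(z)\ge0$ and $\operatorname{Re}b\ge0$. We cannot have $\operatorname{Re}b=0$, since then $a<0$ and $\delta(z)<0$. So $\delta(z)=0$.

Let $(Y,W,b)$ be the triple of $z$. Write $W=|W|\omega$ with $\omega\in\mathfrak z$ a unit vector, and put
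$$z'=(iY-J_\omega Y,\ ia\omega,\ b).$$
By (1) and $\delta(z)=0$,
$$W(z')=\left(\operatorname{Re}a-\tfrac12|Y|^2\right)\omega=W.$$
So $z'$ has the same triple as $z$, and $z'=nz$ for some $n\in N$.

The vectors $Y$ and $J_\omega Y$ are orthogonal and have equal length, so $\langle iY-J_\omega Y,\,iY-J_\omega Y\rangle=0$. Hence $\alpha(z')=a$, and
$$\Phi(nz)=a^2+(ia)^2=0.$$
Since $a\neq0$, (5) shows that $|P_\lambda(nw)|\to\infty$ as $w\to z$ within the crown.

By hypothesis, $x\mapsto P_\lambda(nx)$ has a holomorphic extension to $\Omega$. By the identity theorem, it equals $P_\lambda(nw)$ on the component of $\Omega\cap\operatorname{Cr}(S)$ containing $e$, and so along the path before $z$. This contradicts its continuity at $z$. ∎

## 5. Supplement: the geodesic symmetry

Corollary 4.5 in the arXiv version of [CK] states, without proof, that the geodesic symmetry $\sigma$ at $e$ extends to a holomorphic involution of the crown. This does not follow from the Theorem when $S$ is not symmetric, because $\sigma$ is then not an isometry. The function $\delta$ shows that the statement is false in that case.

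We use two results from [CDKR]. First, in the coordinates $(V,Z,a)$,
$$\sigma(V,Z,a)=\frac1\Phi\bigl((J_Z-\alpha)V,\ -Z,\ a\bigr).\tag{9}$$
Second, $S$ is symmetric if and only if $J_\omega J_\eta E\in J_{\mathfrak z}E$ for all $E\in\mathfrak v$ and all orthogonal $\omega,\eta\in\mathfrak z$.

**Proposition.** *If $S$ is not symmetric, then $\sigma$ does not extend to a holomorphic map $\operatorname{Cr}(S)\to\operatorname{Cr}(S)$.*

*Proof.* We work in the coordinates $(V,Z,a)$, in which the crown is $\{\delta>0\}$. By Lemma 2, $\Phi\neq0$ there, so any holomorphic extension is given by (9). This rational map is an involution, because it is one on $S$.

Choose orthonormal $\omega,\eta$ and a unit vector $E$ with $J_\omega J_\eta E\notin J_{\mathfrak z}E$. The number $\kappa=|[E,J_\omega J_\eta E]|$ is the length of the projection of the unit vector $J_\omega J_\eta E$ onto $J_{\mathfrak z}E$. So $\kappa<1$.

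Put $V_0=2J_\eta E$ and $z=(V_0,\ \eta+i\omega,\ 1)$. Then $\delta(z)=0$, $\alpha(z)=2$ and $\Phi(z)=4$. Formula (9) sends $z$ to
$$w=\tfrac14\bigl((J_\eta-2)V_0+iJ_\omega V_0,\ -\eta-i\omega,\ 1\bigr).$$
At $w$ we have $|Y|^2=\frac14$ and, by (1),
$$W=-\tfrac14\omega-\tfrac1{32}\bigl([J_\eta V_0,J_\omega V_0]-8\omega\bigr)=\tfrac18[E,J_\omega J_\eta E].$$
Hence $\delta(w)=\frac14-\frac18-\frac\kappa8>0$. So $w\in\operatorname{Cr}(S)$, but $\sigma(w)=z\notin\operatorname{Cr}(S)$. ∎
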